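\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Pollyanna-binding graphs are block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is Pollyanna if its intersection with each $\chi$-bounded class is polynomially $\chi$-bounded. Chudnovsky, Cook, Davies, and Oum conjectured that the $H$-free graphs form a Pollyanna class exactly when $H$ is a willow. We disprove this by showing that every block of $H$ must be complete. We also show that this condition is sufficient when $H$ has no stable set of size three, by proving that excluding any bowtie or any dumbbell gives a Pollyanna class. Our construction yields a hereditary Pollyanna class that is not strongly Pollyanna, and proves a conjecture of Gir\~ao et al.\ on induced subgraphs of graphs of given girth.
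\end{abstract}

\section{Introduction}

We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic number, clique number, and stability number of a finite simple graph $G$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$\F$-free} if it is $H$-free for all $H\in\F$. A class is \emph{$\chi$-bounded} if, for some function $f$, all induced subgraphs $G$ of its members satisfy $\chi(G)\le f(\omega(G))$. It is \emph{polynomially $\chi$-bounded} if some polynomial $f$ works.

Esperet conjectured that these two notions coincide. Bria\'nski, Davies, and Walczak~\cite{BDW} refuted this, building on work of Carbonero, Hompe, Moore, and Spirkl~\cite{CHMS}. Chudnovsky, Cook, Davies, and Oum~\cite{CCDO} then asked where the conjecture survives. They call a class $\C$ \emph{Pollyanna} if $\C\cap\F$ is polynomially $\chi$-bounded whenever $\F$ is $\chi$-bounded, and they call a graph $H$ \emph{Pollyanna-binding} if the $H$-free graphs form a Pollyanna class. A hereditary class is \emph{$n$-good} if its members with clique number at most $n$ have bounded chromatic number. A class $\C$ is \emph{$n$-strongly Pollyanna} if $\C\cap\F$ is polynomially $\chi$-bounded whenever $\F$ is $n$-good, and \emph{strongly Pollyanna} if this holds for some $n$.

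The \emph{$(s,t)$-bowtie} is the disjoint union of $K_s$ and $K_t$ together with a vertex adjacent to all others. The \emph{$(s,t)$-dumbbell} is the disjoint union of $K_s$ and $K_t$ together with one edge between them. The first main theorem of~\cite{CCDO} covers the $(2,2)$-bowtie and the $(2,t)$-dumbbells, among other graphs, and the general cases are posed there as two problems. Partial results need a further excluded graph: see Rahimi and Mojdeh~\cite{RM}, and a theorem of Liu, Sun, Wang, and Wu on graphs with no induced $C_4$ or $(s,t)$-bowtie, quoted in~\cite{WW}. Other recent progress includes Hajebi's short proof for bull-free graphs~\cite{Hajebi} and the theorem of Wang and Wu~\cite{WW} that the class of wheel-free graphs is Pollyanna.

Our first main theorem solves both problems.

\begin{theorem}\label{thm:positive}
For all positive integers $s$ and $t$, the following classes are strongly Pollyanna.
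\begin{enumerate}[(i)]
\item The class of $(s,t)$-bowtie-free graphs.
\item The class of $(s,t)$-dumbbell-free graphs.
\end{enumerate}
\end{theorem}

The proof gives more. Let $\chi_k(G)$ be the least number of colors in a vertex coloring of $G$ with no monochromatic $K_k$. In a $(k-1)$-good class, $\chi$ is at most a constant multiple of $\chi_k$. Thus Theorem~\ref{thm:positive} follows from the next statement.

\begin{theorem}\label{thm:technical}
For every $t\ge2$ there is an integer $k$ such that the following hold.
\begin{enumerate}[(i)]
\item Every $(t,t)$-bowtie-free graph $G$ has $\chi_k(G)\le 2\omega(G)^t+1$.
\item Every $(t+1,t+1)$-dumbbell-free graph $G$ has $\chi_k(G)\le\omega(G)^{t+2}$.
\end{enumerate}
\end{theorem}

We turn to negative results. A graph is a \emph{willow} if its vertices can be placed in an oriented tree so that, for some positive integer $n$, two of them are adjacent exactly when they are joined by a directed path whose length is not divisible by $n$. It is shown in~\cite{CCDO} that excluding finitely many non-willows never gives a Pollyanna class. \emph{Pollyanna's conjecture}, from the same paper, asserts that a graph is Pollyanna-binding if and only if it is a willow.

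A \emph{hole} is an induced cycle of length at least four, and the \emph{diamond} is $K_4$ minus an edge. A \emph{block graph} is a graph whose blocks are all complete, or equivalently a diamond-free graph with no hole. Our second main theorem gives a new obstruction.

\begin{theorem}\label{thm:negative}
For every $g\ge4$, the class of diamond-free graphs with no hole of length at most $g$ is not Pollyanna. Consequently, if $\F$ is a finite set of graphs containing no block graph, then the class of $\F$-free graphs is not Pollyanna.
\end{theorem}

A directed path on four vertices shows that $C_4$ and the diamond are willows (take $n=2$ and $n=3$). Hence Pollyanna's conjecture is false. The complement of $C_5$ is $C_5$, and the complement of any longer cycle contains an induced $C_4$. So the case $g=5$ also answers three problems of~\cite{CCDO} in the negative: the $\{C_4,\text{diamond}\}$-free graphs, the graphs with no odd antihole, and the graphs with no antihole of length at least five do not form Pollyanna classes. Moreover, excluding finitely many $2$-connected graphs gives a Pollyanna class if and only if one of them is complete.

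Together, the two main theorems lead to an exact answer in the following cases.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph with $\alpha(H)\le2$ or with at most five vertices. Then $H$ is Pollyanna-binding if and only if it is a block graph.
\end{theorem}

Theorem~\ref{thm:negative} comes from the following more precise result.

\begin{theorem}\label{thm:cliques}
For all integers $n\ge p\ge2$ and $g\ge4$, there is a diamond-free graph $G$ with no hole of length at most $g$ such that $\omega(G)=p$, $\chi(G)=n$, and every induced subgraph $H$ of $G$ with $\omega(H)<p$ satisfies $\chi(H)\le2\omega(H)+2$.
\end{theorem}

Without the conditions on diamonds and holes, this was proved in~\cite{BDW} with the cubic bound $\binom{3\omega(H)+1}{3}$. Our bound is optimal up to a constant factor.

The construction has two further consequences. Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama, and Tan~\cite{GIP} proved that for each graph $F$ with an edge, there are graphs with clique number $\omega(F)$ and arbitrarily large chromatic number whose $F$-free induced subgraphs have bounded chromatic number. They conjectured that the girth of $F$ can be preserved as well. We confirm this, with a bound depending only on $\chi(F)$.

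\begin{theorem}\label{thm:girth}
For every graph $F$ containing a cycle, there are graphs of arbitrarily large chromatic number, with the same girth and clique number as $F$, in which every $F$-free induced subgraph is $(2\chi(F)+1)$-colorable.
\end{theorem}

Another problem of~\cite{CCDO} asks whether some Pollyanna class is not strongly Pollyanna. Chen and Lan~\cite{CL} gave a non-hereditary example. We settle the hereditary case.

\begin{theorem}\label{thm:strong}
There is a hereditary Pollyanna class that is not strongly Pollyanna.
\end{theorem}

Section~\ref{sec:prelim} sets up the tools for Theorem~\ref{thm:technical}, whose two parts are proved in Sections~\ref{sec:bowtie} and~\ref{sec:dumbbell}. Section~\ref{sec:non} contains the construction and its consequences, and does not depend on those sections. Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:dichotomy}, and Section~\ref{sec:further} describes what remains open.

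\section{Preliminaries}\label{sec:prelim}

For $X\subseteq V(G)$, we abbreviate $\chi(G[X])$ to $\chi(X)$, and likewise for $\omega$ and $\chi_k$. We write $N(v)$ for the set of neighbors of $v$, and $A(X)$ for the set of vertices outside $X$ with no neighbor in $X$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. A \emph{$q$-clique} is a clique with $q$ vertices, and $[n]=\{1,\dots,n\}$.

Until the end of Section~\ref{sec:dumbbell}, fix $t\ge2$ and put
\[
\ell=t^2+t,\qquad M=(t+2)\ell,\qquad h=2^MM,\qquad k=4h.
\]
In these sections, \emph{bowtie} means the $(t,t)$-bowtie and \emph{dumbbell} means the $(t+1,t+1)$-dumbbell.

The first lemma is an argument of Wagon~\cite{Wagon}, also used throughout~\cite{CCDO}.

\begin{lemma}\label{lem:wagon}
Let $U\subseteq V(G)$ and let $K$ be a maximum clique of $G[U]$, with $|K|\ge t$. For $S\subseteq K$, the set $U_S=\{v\in U:K\setminus N(v)\subseteq S\}$ has clique number at most $|S|$. In particular,
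\[
\chi_k(\{v\in U:|K\setminus N(v)|<t\})\le\binom{|K|}{t}.
\]
\end{lemma}
\begin{proof}
The set $U_S$ is disjoint from $K\setminus S$ and complete to it, which proves the first assertion. The set in the second assertion is covered by the sets $U_S$ with $|S|=t$.
\end{proof}

We need two facts about dumbbell-free graphs.

\begin{lemma}\label{lem:almost}
Let $G$ be dumbbell-free, and let $P$ be a $t$-clique anti-complete to a clique $Q$. If a vertex $v$ is complete to $P$ and has a neighbor in $Q$, then $v$ has fewer than $t$ non-neighbors in $Q$.
\end{lemma}
\begin{proof}
Otherwise $P$, $v$, one neighbor of $v$ in $Q$, and $t$ non-neighbors of $v$ in $Q$ induce a dumbbell.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $G$ be dumbbell-free, let $K,Q_1,Q_2$ be cliques with $|Q_1|,|Q_2|\ge\ell$, and let $S_i=K\cap A(Q_i)$. If $|S_1\cap S_2|\ge t$, then $S_1\subseteq S_2$ or $S_2\subseteq S_1$.
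\end{lemma}
\begin{proof}
Let $T$ be a $t$-subset of $S_1\cap S_2$, and suppose that $x_1\in S_2\setminus S_1$ and $x_2\in S_1\setminus S_2$. Each $x_i$ is complete to $T$, so it lies outside $Q_i$ and has a neighbor in $Q_i$. By Lemma~\ref{lem:almost}, the set $R_i=Q_i\cap N(x_i)$ has more than $t^2$ vertices. Also $R_1\cap Q_2=\emptyset$, because $x_1\in A(Q_2)$.

If some $y\in R_1$ had $t$ neighbors in $Q_2$, then these neighbors and $T\cup\{x_1,y\}$ would induce a dumbbell. So each vertex of $R_1$ has at most $t-1$ neighbors in $Q_2$. Take a $t$-subset $P_1$ of $R_1$. Since $|R_2|-t(t-1)\ge t$, some $t$-subset $P_2$ of $R_2$ is anti-complete to $P_1$. Then $P_1\cup P_2\cup\{x_1,x_2\}$ induces a dumbbell, a contradiction.
\end{proof}

Two $M$-cliques of $G$ are \emph{linked} if they have at least $\ell$ common vertices. A \emph{cluster} is a connected component of this relation on the set of $M$-cliques. All $M$-subsets of a clique belong to one cluster, since we can exchange one vertex at a time. A vertex is \emph{shared} if it lies in members of two different clusters. The \emph{interior} $U(\C)$ of a cluster $\C$ consists of the vertices that lie in a member of $\C$ and are not shared. Thus every $M$-clique meeting $U(\C)$ belongs to $\C$.

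\begin{lemma}\label{lem:shared}
If $G$ is bowtie-free or dumbbell-free, then no $k$-clique consists of shared vertices.
\end{lemma}
\begin{proof}
Suppose that $Q$ is such a clique, and let $\C$ be the cluster containing its $M$-subsets. For each $v\in Q$, choose an $M$-clique $W_v\notin\C$ containing $v$. Say that $u\in Q$ is \emph{heavy for $v$} if $u\in W_v$ or $u$ has at least $\ell$ neighbors in $W_v$.

For each $\ell$-subset $T$ of $W_v$, fewer than $M-\ell$ vertices of $Q\setminus W_v$ are complete to $T$. Otherwise $T$ and $M-\ell$ of these vertices would form an $M$-clique linked both to $W_v$ and, since $M-\ell\ge\ell$, to an $M$-subset of $Q$. Hence at most $M+\binom M\ell M\le h$ vertices are heavy for $v$. If $P\subseteq Q$ is a nonempty set of at most $t+1$ vertices that are not heavy for $v$, then
\begin{equation}\label{eq:light}
|W_v\cap A(P)|\ge M-(t+1)(\ell-1)\ge\ell,
\end{equation}
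and $v$ is complete to $W_v\cap A(P)$.

Taking any $v\in Q$ and $|P|=t$ in \eqref{eq:light} gives an induced bowtie. So $G$ is dumbbell-free. Since $kh<\binom k2$, there are distinct $v_1,v_2\in Q$ such that neither is heavy for the other. Since $k\ge2h+t$, there is a $t$-subset $T$ of $Q$ none of whose vertices is heavy for $v_1$ or $v_2$. Put
\[
Q_1=W_{v_1}\cap A(T\cup\{v_2\}),\qquad Q_2=W_{v_2}\cap A(T\cup\{v_1\}).
\]
By \eqref{eq:light}, both have at least $\ell$ vertices. The set $Q\cap A(Q_1)$ contains $T\cup\{v_2\}$ but not $v_1$, while $Q\cap A(Q_2)$ contains $T\cup\{v_1\}$ but not $v_2$. This contradicts Lemma~\ref{lem:nested}.
\end{proof}

\begin{corollary}\label{cor:cluster}
Let $G$ be bowtie-free or dumbbell-free, let $X\subseteq V(G)$, and let $a\ge0$. If $\chi_k(X\cap U(\C))\le a$ for every cluster $\C$, then $\chi_k(X)\le a+1$.
\end{corollary}
\begin{proof}
A $k$-clique in the union of the interiors lies in a single interior, so the sets $X\cap U(\C)$ can all use the same $a$ colors. Give the remaining vertices one new color. A $k$-clique of this color would consist of shared vertices, contrary to Lemma~\ref{lem:shared}.
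\end{proof}

\section{Bowtie-free graphs}\label{sec:bowtie}

We show that in a bowtie-free graph, a whole cluster stays close to one maximum clique of its interior. The following implies Theorem~\ref{thm:technical}(i).

\begin{proposition}
Every bowtie-free graph $G$ satisfies $\chi_k(G)\le2\binom{\omega(G)}t+1$.
\end{proposition}
\begin{proof}
We may assume that $\omega(G)\ge k$. Let $\C$ be a cluster and let $U=U(\C)$. By Corollary~\ref{cor:cluster}, it suffices to prove that $\chi_k(U)\le2\binom{\omega(G)}t$. Let $K$ be a maximum clique of $G[U]$; we may assume that $|K|\ge k$. Call a vertex of $G$ \emph{attached} if it has at least $t$ neighbors in $K$.

\begin{claim}\label{cl:attached}
If a clique $Q$ contains an attached vertex, then $|Q\cap A(T)|\le t^2$ for every $t$-subset $T$ of $K$, and at most $t^2$ vertices of $Q$ are not attached.
\end{claim}
\begin{proof}
Let $v\in Q$ be attached, and suppose that $P\subseteq Q\cap A(T)$ has size $t^2+1$. Then $P\cap K=\emptyset$. Vertices of $T$ have no neighbors in $P$. Vertices of $K\setminus T$ are complete to $T$, so they have fewer than $t$ neighbors in $P$, as $G$ is bowtie-free. Let $T'$ consist of $t$ neighbors of $v$ in $K$. At least $t^2+1-t(t-1)>t$ vertices of $P$ are anti-complete to $T'$, and $v$ is not among them. Then $t$ of these vertices, together with $T'$ and $v$, induce a bowtie, a contradiction.

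Any $t^2+1$ unattached vertices lie outside $K$ and together have at most $(t^2+1)(t-1)\le|K|-t$ neighbors in $K$. So they all lie in $A(T)$ for some $t$-subset $T$ of $K$, and the second assertion follows from the first.
\end{proof}

The $M$-subsets of $K$ belong to $\C$ and contain attached vertices. Since $\ell>t^2$, Claim~\ref{cl:attached} shows that containing an attached vertex passes from an $M$-clique to every $M$-clique linked to it. So every member of $\C$ contains an attached vertex. By Claim~\ref{cl:attached} again, $U\cap A(T)$ contains no $M$-clique for any $t$-subset $T$ of $K$. These $\binom{|K|}t$ sets cover all $v\in U$ with $|K\setminus N(v)|\ge t$. Lemma~\ref{lem:wagon} colors the rest of $U$ with $\binom{|K|}t$ more colors.
\end{proof}

\section{Dumbbell-free graphs}\label{sec:dumbbell}

Here a cluster need not stay close to one clique, and we use induction on the clique number. Put $f(w)=w^2\binom wt$. The following implies Theorem~\ref{thm:technical}(ii).

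\begin{proposition}
If $w\ge t$ and $G$ is dumbbell-free with $\omega(G)\le w$, then $\chi_k(G)\le f(w)$.
\end{proposition}
\begin{proof}
We use induction on $w$. The case $w<k$ is trivial, so assume that $w\ge k$, and put $b=(w^2-w+1)\binom wt$. Let $\C$ be a cluster of $G$ and let $U=U(\C)$. We will prove that
\begin{equation}\label{eq:goal}
\chi_k(U)\le\binom wt+b+2.
\end{equation}
This suffices by Corollary~\ref{cor:cluster}, because $\binom wt+b+3\le f(w)$.

Let $K$ be a maximum clique of $G[U]$; we may assume that $|K|\ge k$. Define
\[
Z=\{v\in V(G):|K\setminus N(v)|<t\},\qquad Y=U\setminus(Z\cup A(K)).
\]
Note that $K\subseteq Z$. By Lemma~\ref{lem:wagon}, $\chi_k(U\cap Z)\le\binom wt$.

\begin{claim}\label{cl:mixed}
$\chi_k(Y)\le b$.
\end{claim}
\begin{proof}
For each $M$-clique $Q\subseteq Y$, the set $K\cap A(Q)$ is a proper subset of $K$. Let $\mathcal S$ be the family of inclusion-maximal sets of this form that have at least $t$ elements. By Lemma~\ref{lem:nested}, each $t$-subset of $K$ lies in at most one member of $\mathcal S$. Therefore $\sum_{S\in\mathcal S}\binom{|S|}t\le\binom wt$.

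Call a subset $T$ of $K$ \emph{uncovered} if $|T|\in\{t,t+1\}$ and no member of $\mathcal S$ contains $T$. For such $T$, the set $Y\cap A(T)$ contains no $M$-clique.

Let $v\in Y$, and choose a $t$-subset $T$ of $K\setminus N(v)$. Either $T$ is uncovered, or it lies in a unique $S\in\mathcal S$. In the latter case, either $v$ lies in the set $U_S$ of Lemma~\ref{lem:wagon}, or $v$ has a non-neighbor $x\in K\setminus S$, and then $T\cup\{x\}$ is uncovered. So $Y$ is contained in the union of the sets $Y\cap A(T)$ with $T$ uncovered and the sets $U_S$ with $S\in\mathcal S$. Since $\omega(U_S)\le|S|\le w-1$, induction gives
\[
\chi_k(Y)\le\binom wt+\binom w{t+1}+\sum_{S\in\mathcal S}|S|^2\binom{|S|}t
\le\bigl(w+(w-1)^2\bigr)\binom wt=b.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:inner}
If $\C'$ is a cluster of $G-Z$, with interior $U'$ in $G-Z$, then $\chi_k(U\cap U')\le b+1$.
\end{claim}
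\begin{proof}
Put $X=U\cap U'$, so that $X\subseteq Y\cup A(K)$. If $X\cap A(K)$ contains no $M$-clique, then we are done by Claim~\ref{cl:mixed}. Otherwise some $M$-clique in $A(K)$ belongs to both $\C$ and $\C'$, and hence $\C'\subseteq\C$.

By Lemma~\ref{lem:almost}, a vertex complete to a $t$-clique in $A(K)$ lies in $A(K)\cup Z$. Thus an $M$-clique of $G-Z$ that is linked to an $M$-clique in $A(K)$ also lies in $A(K)$. It follows that all members of $\C'$ lie in $A(K)$.

The $M$-subsets of $K$ belong to $\C\setminus\C'$, so some $Q'\in\C\setminus\C'$ is linked to some $Q\in\C'$. As $\C'$ is a cluster of $G-Z$, the clique $Q'$ contains a vertex $z\in Z$. This vertex has a neighbor in $Q$, and it is complete to a $t$-subset of $K$. By Lemma~\ref{lem:almost}, if $z$ has a neighbor in a member $R$ of $\C'$, then it has fewer than $t$ non-neighbors in $R$, and so it has a neighbor in every member linked to $R$. Hence $z$ has a neighbor in every member of $\C'$.

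Every $M$-clique in $X$ belongs to $\C'$, so $X\setminus N(z)$ contains no $M$-clique. Also $\omega(X\cap N(z))\le w-1$. By induction, $\chi_k(X)\le1+f(w-1)\le b+1$.
\end{proof}

By Claim~\ref{cl:inner} and Corollary~\ref{cor:cluster} applied to $G-Z$, we have $\chi_k(U\setminus Z)\le b+2$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Non-Pollyanna classes}\label{sec:non}

We construct graphs by gluing copies of prescribed graphs along a hypergraph of large girth. We call its hyperedges \emph{bags}. A \emph{cycle of bags} of length $c\ge2$ consists of distinct vertices $x_1,\dots,x_c$ and distinct bags $B_1,\dots,B_c$ with $x_i,x_{i+1}\in B_i$, indices taken modulo $c$.

\begin{theorem}\label{thm:construction}
Let $\PP$ be a finite set of graphs, each with at least one edge, such that $K_2\in\PP$. Let $g\ge3$ and $n\ge\max_{P\in\PP}\chi(P)$. There are a graph $G$ and a family $\B$ of subsets of $V(G)$, called bags, with the following properties.
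\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A:bags} Each bag induces a copy of a member of $\PP$, each edge lies in a bag, and there is no cycle of bags of length at most $g$.
\item\label{A:chi} $\chi(G)=n$, and $G$ contains an induced copy of every member of $\PP$.
\item\label{A:free} Let $P\in\PP$ and $q\ge2$. If $G[S]$ is $P$-free and $\chi(S\cap B)\le q$ for every bag $B$, then $\chi(S)\le\chi(P)+q+1$.
\end{enumerate}
\end{theorem}

The graphs in~\cite{BDW,CHMS,CCDO,GIP} are defined by lengths of directed paths modulo a prime. Ours are random. We take $n$ stable sets $V_1,\dots,V_n$ and, at stage $j$, add random copies of members of $\PP$ to $V_1\cup\dots\cup V_j$, far fewer than at stage $j-1$. A $P$-free set can be dense in fewer than $\chi(P)$ of the parts at any stage. A part in which it is not dense has very little effect at later stages, so the color of that part can be reused.

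Random multipartite graphs with widely separated scales go back to Pyber, R\"odl, and Szemer\'edi~\cite{PRS}. They were applied to coloring by Janzer, Steiner, and Sudakov~\cite{JSS}, and these constructions motivated ours. In those papers the parts have very different sizes, whereas our parts have equal size and the densities vary. Results in a similar spirit are the recent counterexample of Kohlmeyer and Kruer to a problem of Erd\H os and Hajnal (see~\cite{NW}) and that of Liu and Meng~\cite{LM} to the El-Zahar--Erd\H os conjecture. Short cycles are removed by the deletion method of Erd\H os~\cite{Erdos}.

\subsection{Sparse families of bags}

For a vertex set $X$, let $\rho(X)=\sum_{B\in\B}\max\{0,|B\cap X|-1\}$.

\begin{lemma}\label{lem:sparse}
Suppose that every edge of $G$ lies in a bag, every bag has at most $r$ vertices, and any two bags have at most one common vertex. Let $q\ge2$ and $Y\subseteq V(G)$ be such that $\chi(Y\cap B)\le q$ for every bag $B$. If $\chi(Y)>q+1$, then some nonempty $X\subseteq Y$ satisfies $\rho(X)\ge(1+\frac1{12r})|X|$.
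\end{lemma}
\begin{proof}
Choose a minimal $X\subseteq Y$ with $\chi(X)>q+1$. A \emph{piece} is a set $B\cap X$ of size at least two, where $B\in\B$. By minimality, each vertex of $X$ lies in a piece. A \emph{joint} is a vertex lying in at least two pieces.

Every piece has at least two joints. Otherwise we could delete its non-joints, color the rest of $X$ with $q+1$ colors, and extend the coloring to the piece by permuting colors.

Also, no joint $v$ lies in exactly two pieces, each having exactly two joints. Suppose that $v$ does, and that the other joints of these pieces are $a$ and $a'$. Delete $v$ and the non-joints of both pieces, and color the rest of $X$ with $q+1\ge3$ colors. Give $v$ a color different from those of $a$ and $a'$. Each of the two pieces, minus $v$, can be colored with the $q$ colors not used on $v$, in agreement with the color of $a$ or $a'$. This colors $X$, a contradiction.

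Let $I$ be the incidence graph of joints and pieces. It has minimum degree at least two. Let $\sigma$ be the sum of the degrees of its nodes of degree at least three. Then
\[
\rho(X)-|X|=|E(I)|-|V(I)|=\frac12\sum_{x\in V(I)}(\deg_I x-2)\ge\frac\sigma6.
\]
Each piece of degree two is adjacent to a joint of degree at least three, or to a joint of degree two whose other piece has degree at least three. So there are at most $\sigma$ pieces of degree two, and at most $2\sigma$ pieces in all. Hence $|X|\le2r\sigma$, and the lemma follows.
\end{proof}

\subsection{The random construction}

Let $r$ be the largest order of a member of $\PP$, and put
\[
\delta=\frac1{12r},\qquad\gamma=\frac\delta3,\qquad C=|\PP|(rn)^r,\qquad\eps_n=\frac1n.
\]
For $j=n,n-1,\dots,1$ in turn, define $d_j$ and $\eta_j$ by
\begin{equation}\label{eq:constants}
d_j=32n\eps_j^{-r},\qquad Crnd_j(n\eta_j)^\gamma=1,
\end{equation}
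and then, if $j\ge2$, choose $0<\eps_{j-1}\le\eps_j$ so small that
\begin{equation}\label{eq:eps}
\frac{eCrn^2d_j\eps_{j-1}}{\eta_j}\le4^{-nr/\eta_j}.
\end{equation}
Thus $\eps_j$ and $\eta_j$ are nondecreasing in $j$, and $d_j$ is nonincreasing.

Let $N$ be large in terms of all these constants and $g$. Let $V$ be the disjoint union of sets $V_1,\dots,V_n$, each of size $N$. A \emph{placement} is a pair $(P,\psi)$, where $P\in\PP$ and $\psi\colon V(P)\to V$ is an injection that maps adjacent vertices into different parts. Its \emph{level} is the largest $j$ for which its image meets $V_j$. Select each placement $(P,\psi)$ of level $j$ independently with probability $d_jN^{1-|V(P)|}$.

For each $P$, at most $(rn)^rN^{|V(P)|-i}$ injections have a given $i$-set in their image. So, for $i\ge1$,
\begin{equation}\label{eq:count}
\parbox{0.82\textwidth}{\emph{the expected number of selected placements of level $j$ whose image contains a given $i$-set is at most $Cd_jN^{1-i}$.}}
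\end{equation}
Call $Y\subseteq V$ \emph{small} if $|Y\cap V_j|\le\eta_jN$ for all $j$. Let $W(Y)$ be the sum of $\max\{0,|Y\cap\operatorname{im}\psi|-1\}$ over all selected placements $(P,\psi)$. Cycles of placements are defined like cycles of bags, using their images.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $N\to\infty$, all of the following hold.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B:force} Let $P\in\PP$, and let $\phi\colon V(P)\to[n]$ be a proper coloring whose largest color is $j$. If $S\subseteq V$ satisfies $|S\cap V_i|\ge\eps_jN$ for all $i\in\operatorname{im}\phi$, then at least $N$ selected placements of $P$ have their image in $S$.
\item\label{B:expand} If $j\ge2$ and $Z\subseteq V$ has size at most $n\eps_{j-1}N$, then at most $\eta_jN/r$ selected placements of level at least $j$ meet $Z$.
\item\label{B:sparse} Every nonempty small set $Y$ satisfies $W(Y)<(1+\delta)|Y|$.
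\item\label{B:girth} Fewer than $N$ selected placements lie in cycles of selected placements of length at most $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Chernoff bounds: a sum $\xi$ of independent indicator variables with mean $\mu$ satisfies $\Pr[\xi\le\mu/2]\le e^{-\mu/8}$ and $\Pr[\xi\ge a]\le(e\mu/a)^a$ for $a>0$.

For \ref{B:force}, fix $P$, $\phi$, and $S$. For large $N$, at least $\frac12(\eps_jN)^{|V(P)|}$ injections map each vertex $v$ of $P$ into $S\cap V_{\phi(v)}$. They give placements of level $j$, and the expected number selected is at least $\frac12\eps_j^rd_jN=16nN$. So the failure probability is at most $e^{-2nN}$. There are only $O(2^{nN})$ choices of $P$, $\phi$, and $S$.

For \ref{B:expand}, fix $j$ and $Z$. By \eqref{eq:count}, the expected number of such placements is at most $Cnd_j|Z|\le Cn^2d_j\eps_{j-1}N$. By \eqref{eq:eps}, the probability that there are at least $\eta_jN/r$ of them is at most $4^{-nN}$. There are at most $n2^{nN}$ choices of $j$ and $Z$.

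For \ref{B:sparse}, fix a small set $Y$ of size $s\ge1$. Put
\[
\theta=\frac sN,\qquad\theta_j=\frac{|Y\cap(V_1\cup\dots\cup V_j)|}N,\qquad\lambda=\theta^{\gamma-1}.
\]
Then $\theta_j\le\min\{\theta,n\eta_j\}$ and $\theta\le n\eta_n<1$. Hence $\lambda>1$ and $\lambda\theta_j\le\theta_j^\gamma\le(n\eta_j)^\gamma\le1$. A placement of level $j$ lies in $V_1\cup\dots\cup V_j$. So, by \eqref{eq:count}, the expected number of selected placements of level $j$ with exactly $i\ge2$ vertices in $Y$ is at most
\[
(\theta_jN)^i\,Cd_jN^{1-i}\le Cd_js\,\theta_j^{i-1}.
\]
Independence, the inequality $1+x\le e^x$, and \eqref{eq:constants} now give
\[
\ln\mathbb E\bigl[\lambda^{W(Y)}\bigr]\le\sum_{j=1}^n\sum_{i=2}^rCd_js(\lambda\theta_j)^{i-1}\le s\sum_{j=1}^nCrd_j(n\eta_j)^\gamma=s.
\]
Since $(1-\gamma)(1+\delta)\ge1+\gamma$, Markov's inequality yields
\[
\Pr[W(Y)\ge(1+\delta)s]\le e^s\lambda^{-(1+\delta)s}\le e^s\theta^{(1+\gamma)s}.
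\]
There are at most $(en/\theta)^s$ sets of size $s$. So \ref{B:sparse} fails with probability at most
\[
\sum_{1\le s\le n\eta_nN}\bigl(e^2n(s/N)^\gamma\bigr)^s.
\]
By \eqref{eq:constants}, $e^2n(n\eta_n)^\gamma=e^2/(Crd_n)\le\frac12$, so the $s$th term is at most $2^{-s}$. For fixed $s$ this term tends to $0$, and therefore the sum tends to $0$.

For \ref{B:girth}, \eqref{eq:count} shows that the expected number of cycles of length at most $g$ is at most $\sum_{c=2}^g(nN)^c(Cnd_1/N)^c$. This does not depend on $N$, so Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Fix an outcome satisfying \ref{B:force}--\ref{B:girth}, and discard all selected placements lying in cycles of length at most $g$. The bags are the images of the remaining placements $(P,\psi)$. The graph $G$ has vertex set $V$, and its edges are the pairs $\psi(u)\psi(v)$ with $uv\in E(P)$ for these placements. Two remaining placements have at most one common vertex, so \ref{A:bags} holds. By \ref{B:girth}, whenever the hypothesis of \ref{B:force} holds, $G[S]$ contains an induced copy of $P$.

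Taking $S=V$ shows that $G$ contains every member of $\PP$. Each $V_j$ is stable, so $\chi(G)\le n$. In any coloring with $n-1$ colors, each part has at least $N/n=\eps_nN$ vertices of some color, and this color is the same for two of the parts. Applying \ref{B:force} to $K_2$ gives a monochromatic edge. This proves \ref{A:chi}.

Let $P$, $q$, and $S$ be as in \ref{A:free}. Put $L_0=\emptyset$, and for $j\in[n]$ put
\[
L_j=\{i\in[j]:|S\cap V_i|\ge\eps_jN\}.
\]
Then $|L_j|<\chi(P)$. Indeed, otherwise $P$ has a proper coloring with colors in $L_j$. Its largest color $j'$ satisfies $\eps_{j'}\le\eps_j$, so $G[S]$ contains $P$ by \ref{B:force}. We can therefore choose $c(1),\dots,c(n)\in[\chi(P)]$ in order so that $c(j)\ne c(i)$ for all $i\in L_{j-1}$.

For $j\ge2$, let $Z_j$ be the union of the sets $S\cap V_i$ with $i\in[j-1]\setminus L_{j-1}$. Let $Y_j$ be the set of vertices in $S\cap V_j$ with a neighbor in $Z_j$, and put $Y=Y_2\cup\dots\cup Y_n$. If an edge of $G[S\setminus Y]$ joins $V_i$ to $V_j$ with $i<j$, then $i\in L_{j-1}$. So giving color $c(j)$ to the vertices in $V_j$ shows that $\chi(S\setminus Y)\le\chi(P)$.

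We have $|Z_j|\le n\eps_{j-1}N$, and every edge between $Z_j$ and $V_j$ comes from a placement of level at least $j$. Thus $|Y_j|\le\eta_jN$ by \ref{B:expand}, and $Y$ is small. Every nonempty $X\subseteq Y$ is also small, so $\rho(X)\le W(X)<(1+\delta)|X|$ by \ref{B:sparse}. Lemma~\ref{lem:sparse} gives $\chi(Y)\le q+1$. This proves \ref{A:free}.
\end{proof}

\subsection{Consequences}

\begin{lemma}\label{lem:local}
In Theorem~\ref{thm:construction}, every cycle of $G$ of length at most $g$, and every clique with at least two vertices, lies in a bag. In particular, $\omega(G)=\max_{P\in\PP}\omega(P)$.
\end{lemma}
\begin{proof}
Each edge lies in a unique bag. Suppose that a cycle of length at most $g$ has consecutive edges $xy$ and $yz$ in different bags $B$ and $B'$. The rest of the cycle gives a walk from $B$ to $B'$ in the incidence graph of vertices and bags. This walk avoids $y$ and uses at most $g-1$ vertices of $G$. Shortening it to a path and adding $y$ gives a cycle of bags of length at most $g$, contrary to \ref{A:bags}.

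In particular, the bag of an edge contains every triangle on that edge, and hence every clique containing that edge. The last assertion now follows from \ref{A:bags} and \ref{A:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Apply Theorem~\ref{thm:construction} with $\PP=\{K_2,\dots,K_p\}$. By Lemma~\ref{lem:local}, $\omega(G)=p$ and every cycle of length at most $g$ spans a clique. So $G$ has no induced diamond and no hole of length at most $g$. If $2\le\omega(S)=w<p$, then \ref{A:free} with $P=K_{w+1}$ and $q=w$ gives $\chi(S)\le2w+2$. The case $w\le1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
For $p\ge2$, let $G_p$ be given by Theorem~\ref{thm:cliques} with $n=2^p$. Let $\mathcal Z$ consist of all induced subgraphs of these graphs. A member of $\mathcal Z$ with clique number $w$ has chromatic number at most $\max\{2^w,2w+2\}$, so $\mathcal Z$ is $\chi$-bounded. The graphs $G_p$ show that it is not polynomially $\chi$-bounded. Its members have no induced diamond and no hole of length at most $g$, which proves the first assertion.

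For the second, take $g$ to be at least the order of every member of $\F$. Each member of $\F$ contains an induced diamond or a hole of length at most $g$, so all graphs in $\mathcal Z$ are $\F$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Apply Theorem~\ref{thm:construction} with $\PP=\{K_2,F\}$, with $g$ equal to the girth of $F$, and with $n$ arbitrarily large. By \ref{A:chi} and Lemma~\ref{lem:local}, $G$ has the same girth and clique number as $F$. Now use \ref{A:free} with $P=F$ and $q=\chi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For $p\ge2$, let $F_p$ be a triangle-free graph with chromatic number $p$. For $n\ge p$, let $G_{p,n}$ be given by Theorem~\ref{thm:construction} with $\PP=\{K_2,\dots,K_p,F_p\}$ and $g=3$. It has clique number $p$ and chromatic number $n$. Let $\C_p$ consist of the induced subgraphs of the graphs $G_{p,n}$ with $n\ge p$, and let $\C=\bigcup_{p\ge2}\C_p$.

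By \ref{A:free}, the $K_p$-free members of $\C_p$ are $(2p+1)$-colorable. So $\C_p$ is $(p-1)$-good but not $\chi$-bounded. As $p$ is arbitrary, $\C$ is not strongly Pollyanna.

Now let $\F$ be $\chi$-bounded by a nondecreasing function $f$, and put $c=\max\{2,f(2)\}$. Let $H=G_{p,n}[S]$ be an induced subgraph of a member of $\C\cap\F$, and let $w=\omega(H)\ge1$. Each bag is a clique or induces a triangle-free graph, so $\chi(S\cap B)\le q:=\max\{w,c\}$ for every bag $B$. There are three cases.
\begin{itemize}
\item If $w<p$, then \ref{A:free} with $P=K_{w+1}$ gives $\chi(H)\le w+q+2$.
\item If $w=p>c$, then $H$ is $F_p$-free, and \ref{A:free} gives $\chi(H)\le w+q+1$.
\item If $w=p\le c$, then $\chi(H)\le f(c)$.
\end{itemize}
So $\C\cap\F$ is $\chi$-bounded by a linear function, and $\C$ is Pollyanna.
\end{proof}

\section{Excluding one graph}\label{sec:dichotomy}

For graphs on at most five vertices we use the following known results. The \emph{$(s,t)$-pineapple} is $K_s$ with $t$ pendant edges at one vertex. The \emph{bull} is a triangle with one pendant edge at each of two vertices.

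\begin{theorem}[Chudnovsky, Cook, Davies, and Oum~{\cite[Theorem 1.1 and Proposition 3.1]{CCDO}}]\label{thm:ccdo}
The bull and all pineapples are Pollyanna-binding. If $H$ is Pollyanna-binding, then so is the disjoint union of $H$ and a complete graph.
\end{theorem}

\begin{theorem}[Scott, Seymour, and Spirkl~\cite{SSS}; Nguyen~\cite{Nguyen}]\label{thm:trees}
If $T$ is a tree with at most two non-leaf vertices, or $T=P_5$, then the class of $T$-free graphs is polynomially $\chi$-bounded.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Necessity follows from Theorem~\ref{thm:negative}. Conversely, let $H$ be a block graph. Note that induced subgraphs of Pollyanna-binding graphs are Pollyanna-binding.

Suppose that $\alpha(H)\le2$. If $H$ is complete or disconnected, then it is an induced subgraph of a bowtie. Otherwise $H$ has a cutvertex $v$, and $H-v$ has exactly two components, both complete. Since $\alpha(H)\le2$, the vertex $v$ is complete to one of them. Since $H$ is diamond-free, $v$ is complete to the other or has exactly one neighbor in it. So $H$ is a bowtie or a dumbbell. In every case Theorem~\ref{thm:positive} applies.

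Now suppose that $|V(H)|\le5$. By the previous paragraph, Theorem~\ref{thm:ccdo}, and induction, we may assume that no component of $H$ is complete. Then $H$ is connected, and after adding pendant vertices we may assume that $|V(H)|=5$. If $H$ is a tree, then Theorem~\ref{thm:trees} applies. Otherwise $H$ is $K_5$, the $(4,1)$-pineapple, the $(3,2)$-pineapple, the bull, the $(2,2)$-bowtie, or the $(2,3)$-dumbbell. These are covered by Theorems~\ref{thm:positive} and~\ref{thm:ccdo}.
\end{proof}

\section{Further work}\label{sec:further}

We have not characterized all Pollyanna-binding graphs. Such a graph must be both a block graph and a willow, and neither condition implies the other. The diamond is a willow but not a block graph, while $K_5$ with a pendant edge at each vertex is a block graph but not a willow~\cite{CCDO}. This leaves the following question.

\begin{problem}
Is every block graph that is a willow Pollyanna-binding?
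\end{problem}

Paths are block graphs and willows, and the $P_t$-free graphs are $\chi$-bounded~\cite{Gyarfas}. So a positive answer would make the $P_t$-free graphs polynomially $\chi$-bounded for every $t$, which to our knowledge is open for $t\ge6$. The tripod problem of~\cite{CCDO}, about the triangle with a pendant edge at each vertex, also remains open. The following case would extend Theorem~\ref{thm:dichotomy} to all connected graphs with at most one cutvertex.

\begin{problem}
Let $H$ consist of three or more disjoint complete graphs and a vertex adjacent to all others. Is $H$ Pollyanna-binding?
\end{problem}

Finally, we do not know the best constant in Theorem~\ref{thm:cliques}.

\begin{problem}
Can $2\omega(H)+2$ be replaced by $\omega(H)+O(1)$ in Theorem~\ref{thm:cliques}?
\end{problem}

\end{document}
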